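# A short proof of the back-projection formula for Neumann traces of the wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreier and Haltmeier showed that a filtered back-projection of the Neumann trace of a wave on the boundary of a smooth convex domain recovers the initial datum, up to an explicit integral operator that vanishes for ellipsoids. We give a short, self-contained proof that covers all dimensions at once. After a Fourier transform in the squared time, one application of the divergence theorem splits the back-projection into an exact derivative, which gives the initial datum, and a remainder, which is the integral operator.

## 1. The theorem and its background

### Statement

Let $n\ge2$, and let $\Omega\subset\mathbb R^n$ be a bounded convex domain with smooth boundary and outer unit normal $\nu$. For $f\in C_c^\infty(\Omega)$, let $u$ solve
$$
\partial_t^2u=\Delta u\quad\text{in }\mathbb R^n\times(0,\infty),\qquad u(\cdot,0)=f,\qquad \partial_tu(\cdot,0)=0 .
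$$
We write $\hat h(\xi)=\int e^{-iy\cdot\xi}h(y)\,dy$, so that $\hat u(\xi,t)=\cos(t|\xi|)\hat f(\xi)$. Complex powers are principal values.

Put $m=\lfloor n/2\rfloor-1$. For a function $w$ of $t>0$, and for $r>0$, define the filter
$$
Tw(r)=
\begin{cases}
\dfrac{(-1)^m}{(2\pi)^{(n-1)/2}}\,\big[(t^{-1}\partial_t)^m(t^{-1}w)\big](r), & n\text{ odd},\\[3mm]
\dfrac{(-1)^m}{2^m\pi^{n/2}}\displaystyle\int_r^\infty\frac{(\partial_t\,t^{-1})^m w(t)}{\sqrt{t^2-r^2}}\,dt, & n\text{ even}.
\end{cases}
$$
The back-projection of the Neumann trace is
$$
Bf(x)=\int_{\partial\Omega}T[\partial_\nu u(y,\cdot)](|x-y|)\,dS(y).
$$

For $\theta\in S^{n-1}$, let $\rho_\theta(s)=\operatorname{vol}_{n-1}\{y\in\Omega:y\cdot\theta=s\}$. This is the Radon transform of the indicator function of $\Omega$. With the Hilbert transform $H\varphi(s)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{\varphi(t)}{s-t}\,dt$, set
$$
k_\theta=
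\begin{cases}
(-1)^{(n-1)/2}\,\partial_s^n\rho_\theta, & n\text{ odd},\\
(-1)^{(n-2)/2}\,\partial_s^nH\rho_\theta, & n\text{ even}.
\end{cases}
$$
Since $H$ has the multiplier $-i\operatorname{sgn}\sigma$, in both cases $k_\theta$ is the tempered distribution given by
$$
\hat k_\theta(\sigma)=i\sigma|\sigma|^{n-1}\int_\Omega e^{-i\sigma y\cdot\theta}\,dy. \tag{1}
$$
On the open set $A=\{(\theta,\theta\cdot y):\theta\in S^{n-1},\ y\in\Omega\}$ of hyperplanes that meet $\Omega$, $k_\theta(s)$ is a smooth function of $(\theta,s)$. This standard fact is proved in the appendix. By convexity we may therefore define, for $x\in\Omega$,
$$
Kf(x)=\frac1{2^{n+1}\pi^{n-1}}\int_\Omega\frac{k_\theta(s)}{|z-x|^{n-1}}\,f(z)\,dz,
\qquad \theta=\frac{z-x}{|z-x|},\quad s=\frac{|z|^2-|x|^2}{2|z-x|}=\theta\cdot\frac{x+z}2 .
$$

**Theorem** (Dreier–Haltmeier [3]). *For every $n\ge2$, every $f\in C_c^\infty(\Omega)$ and every $x\in\Omega$,*
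$$
f(x)=Bf(x)-Kf(x). \tag{2}
$$
*If $\partial\Omega$ is an ellipsoid, then $K=0$, so $f=Bf$ in $\Omega$.*

This comprises Theorems 3.1 and 4.1 and Corollaries 3.2 and 4.2 of [3], with one sign corrected. For odd $n$, the operator $\mathcal K_\Omega$ of [3] is $-K$, and (2) is exactly the printed formula. For even $n$, the arXiv text of [3] prints $f=Bf+Kf$. Section 4 shows that this sign cannot be right. The authors themselves quote the result with the sign of (2) in their later paper [4, (1.2)–(1.3)].

### Previous proofs

Neumann traces were treated by Finch [6] for spheres in $\mathbb R^3$, and by Dreier and Haltmeier for planar convex domains [2] and then in all dimensions [3]. Agranovsky and Kunyansky [1] showed that $K$ vanishes only for ellipsoids. I know of two earlier routes to (2).

1. The proof in [3] pairs $u$ with a second wave generated by a test function. It evaluates the resulting space-time integrals by spherical means, separately for even and odd $n$. It uses twelve auxiliary statements and two nested approximations.

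2. Kirchhoff's integral representation reduces (2) to the corresponding theorem for Dirichlet data, due to Natterer [8] for $n=3$ and to Haltmeier [7] in general. The work is then in that theorem. Its proof in [7] integrates products of fundamental solutions, again separately for the two parities. As noted there, it operates formally with distributions.

### What is new

The contribution of this note is the proof. It is pointwise, and the parity of $n$ enters only in reading off the multipliers of $T$ and $k_\theta$. It needs no spherical means, fundamental solution of the wave equation, Kirchhoff representation or auxiliary wave, and it assumes no earlier inversion formula.

Two ideas are borrowed. The passage from the wave equation to a Gaussian convolution by a Laplace transform in $t^2$ is classical; see [5, §4.3]. Nguyen [9] wrote the Dirichlet back-projection as an oscillatory integral with the same phase as (7) below, and analysed it modulo smoothing operators by pseudodifferential calculus. The new step is the exact evaluation of this integral, by the one-line identity (8) together with the Fourier inversion (5).

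## 2. Two lemmas

For $h\in C_c^\infty(\Omega)$, $\operatorname{Re}p\ge0$ and $\lambda\in\mathbb R$, put
$$
W_h(y,p)=\int e^{-p|y-z|^2}h(z)\,dz,
\qquad
J_h(\lambda)=\int_\Omega e^{i\lambda|y|^2}\,W_h(y,i\lambda)\,dy .
$$

**Lemma 1.** *For every integer $N\ge0$, and for $y\notin\Omega$, $p\ne0$ and $t>0$,*
$$
|W_h(y,p)|\le C_{h,N}\,|p|^{-N}(1+|y|)^{-N}, \tag{3}
$$
$$
u(y,t)=\frac t{2\pi}\int_{\mathbb R}\Big(\frac{i\lambda}\pi\Big)^{(n-1)/2}W_f(y,i\lambda)\,e^{i\lambda t^2}\,d\lambda . \tag{4}
$$
*Moreover,*
$$
J_h(\lambda)=\frac{\pi^n}{|\lambda|^n}\,h(0)+O(|\lambda|^{-N})\qquad\text{as }|\lambda|\to\infty. \tag{5}
$$

*Proof.* For $y\notin\Omega$ and $z\in\operatorname{supp}h$ we have $|y-z|\ge c(1+|y|)$ with $c>0$. So the field $V=(y-z)/|y-z|^2$ and all its $z$-derivatives are $O((1+|y|)^{-1})$. Since
$$
e^{-p|y-z|^2}=(2p)^{-1}\,V\cdot\nabla_z e^{-p|y-z|^2},
$$
integrating by parts $N$ times gives (3).

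Next let $p=\varepsilon+i\lambda$ with $\varepsilon>0$. Then
$$
\int_0^\infty e^{-p\tau}\,\frac{u(y,\sqrt\tau)}{\sqrt\tau}\,d\tau
=2\int_0^\infty e^{-pt^2}u(y,t)\,dt
=\Big(\frac p\pi\Big)^{(n-1)/2}W_f(y,p),
$$
because the last two expressions have the same Fourier transform in $y$, namely $(\pi/p)^{1/2}e^{-|\xi|^2/(4p)}\hat f(\xi)$. For $y\notin\Omega$, the right side is rapidly decreasing in $\lambda$, uniformly in $\varepsilon$, by (3). Fourier inversion in $\lambda$ at the point $\tau=t^2$, followed by $\varepsilon\to0$, gives (4).

Finally,
$$
e^{i\lambda|y|^2}W_h(y,i\lambda)=\int e^{2i\lambda y\cdot z}\,\big(e^{-i\lambda|z|^2}h(z)\big)\,dz .
$$
By Fourier inversion, the integral of this function over all $y\in\mathbb R^n$ equals $(\pi/|\lambda|)^nh(0)$. By (3), its integral over $\mathbb R^n\setminus\Omega$ is $O(|\lambda|^{-N})$ for every $N>n$. This proves (5). ∎

Formula (4) writes the wave as a superposition of the functions $te^{i\lambda t^2}$. On such superpositions the filter acts as a multiplier.

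**Lemma 2.** *Let $b$ be a Schwartz function on $\mathbb R$, and let $w(t)=tU(t^2)$, where $U(\tau)=\int(i\lambda)^{(n-1)/2}b(\lambda)e^{i\lambda\tau}d\lambda$. Then*
$$
Tw(r)=\frac1{2\pi^{(n-1)/2}}\int_{\mathbb R} i\lambda|\lambda|^{n-3}\,b(\lambda)\,e^{i\lambda r^2}\,d\lambda .
$$

*Proof.* In the variable $t^2$, the definition of $T$ reads
$$
2\pi^{(n-1)/2}\,Tw(r)=
\begin{cases}
(-1)^mU^{(m)}(r^2), & n\text{ odd},\\[1mm]
(-1)^m\displaystyle\int_0^\infty U^{(m)}(r^2+\tau)\,\frac{d\tau}{\sqrt{\pi\tau}}, & n\text{ even}.
\end{cases}
$$
The last integral converges absolutely, since one integration by parts in $\lambda$ gives $U^{(m)}(\tau)=O(1/\tau)$.

The operator $(-\partial_\tau)^m$ multiplies $e^{i\lambda\tau}$ by $(-i\lambda)^m$. For even $n$ there is the further factor given by Fresnel's integral,
$$
\lim_{L\to\infty}\int_0^Le^{i\lambda\tau}\,\frac{d\tau}{\sqrt{\pi\tau}}=(-i\lambda)^{-1/2}.
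$$
This limit may be taken under the $\lambda$-integral, because by scaling the truncated integrals are bounded by $C|\lambda|^{-1/2}$ uniformly in $L$. For both parities the total factor is $(-i\lambda)^{(n-3)/2}$, and
$$
(-i\lambda)^{(n-3)/2}(i\lambda)^{(n-1)/2}=i\lambda|\lambda|^{n-3}.\qquad∎
$$

## 3. Proof of the theorem

The statement is invariant under translations, so assume $x=0\in\Omega$. Put
$$
\phi(y,z)=|y|^2-|y-z|^2=2y\cdot z-|z|^2,
\qquad\text{so that}\qquad
J_h(\lambda)=\int_\Omega\int e^{i\lambda\phi}\,h(z)\,dz\,dy .
$$

### Step 1. The back-projection is a flux

Let $y\in\partial\Omega$. The function $\lambda\mapsto W_f(y,i\lambda)$ is Schwartz by (3), since a $\lambda$-derivative only replaces $f$ by $-i|y-\cdot|^2f$. So (4) and Lemma 2 give
$$
T[u(y,\cdot)](r)=\frac1{4\pi^n}\int_{\mathbb R}i\lambda|\lambda|^{n-3}\,W_f(y,i\lambda)\,e^{i\lambda r^2}\,d\lambda . \tag{6}
$$
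Applying (6) to the initial data $\partial_jf$ shows that it also holds with $\partial_\nu u$ and $\partial_\nu W_f=\sum_j\nu_jW_{\partial_jf}$ in place of $u$ and $W_f$. Differentiating the definition of $W_f$ gives
$$
\partial_\nu W_f(y,i\lambda)=-2i\lambda\int\nu(y)\cdot(y-z)\,e^{-i\lambda|y-z|^2}f(z)\,dz .
$$
Now set $r=|y|$ and integrate over $\partial\Omega$. By (3) for $\partial_jf$, the integrals in $y$ and $\lambda$ may be exchanged. We obtain
$$
Bf(0)=\frac1{2\pi^n}\int_{\mathbb R}|\lambda|^{n-1}
\left[\int_{\partial\Omega}\int\nu(y)\cdot(y-z)\,e^{i\lambda\phi}f(z)\,dz\,dS(y)\right]d\lambda . \tag{7}
$$

### Step 2. The divergence theorem

Since $(y-z)\cdot\nabla_y\phi=2z\cdot(y-z)=\phi-|z|^2$, we have
$$
\operatorname{div}_y\big((y-z)e^{i\lambda\phi}\big)=\big(n+\lambda\partial_\lambda-i\lambda|z|^2\big)e^{i\lambda\phi}. \tag{8}
$$
Hence the bracket in (7) equals $nJ_f+\lambda J_f'-i\lambda J_g$, where $g(z)=|z|^2f(z)$. The first two terms form an exact derivative:
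$$
|\lambda|^{n-1}\big(nJ_f+\lambda J_f'\big)=\big(\lambda|\lambda|^{n-1}J_f\big)' .
$$
By (5), $\lambda|\lambda|^{n-1}J_f(\lambda)\to\pm\pi^nf(0)$ as $\lambda\to\pm\infty$. Also by (5), $J_g$ is rapidly decreasing, because $g(0)=0$. Therefore
$$
Bf(0)-f(0)=-\frac1{2\pi^n}\int_{\mathbb R}i\lambda|\lambda|^{n-1}J_g(\lambda)\,d\lambda . \tag{9}
$$

### Step 3. The remainder is $Kf(0)$

It remains to perform the $\lambda$-integration in (9) before the $z$-integration. Take an even, nonnegative $\psi\in C_c^\infty(-1,1)$ with integral $1$, and write $\psi_\delta=\delta^{-1}\psi(\cdot/\delta)$. Insert the factor $\hat\psi(\varepsilon\lambda)$ into the right side of (9), and call the result $E_\varepsilon$. Then $E_\varepsilon\to Bf(0)-f(0)$ as $\varepsilon\to0$, and $E_\varepsilon$ is an absolutely convergent integral in $(y,z,\lambda)$.

Write $z=r\theta$ with $r=|z|>0$, and substitute $\sigma=-2r\lambda$. Then $\lambda\phi=\sigma(r/2-y\cdot\theta)$. With $\delta=\varepsilon/(2r)$, formula (1) gives
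$$
\begin{aligned}
E_\varepsilon
&=\frac1{2\pi^n}\int\frac{r^2f(z)}{(2r)^{n+1}}\int_{\mathbb R}\hat k_\theta(\sigma)\,\hat\psi(\delta\sigma)\,e^{i\sigma r/2}\,d\sigma\,dz\\
&=\frac1{2^{n+1}\pi^{n-1}}\int\frac{(k_\theta*\psi_\delta)(r/2)}{r^{n-1}}\,f(z)\,dz .
\end{aligned}
$$
By convexity, the compact set $\frac12\operatorname{supp}f$ lies in $\Omega$, and so does its closed $d$-neighbourhood for some $d>0$. Hence the pairs $(\theta,s)$ with $r\theta\in\operatorname{supp}f$ and $|s-r/2|\le d$ lie in a compact subset of $A$, on which $k$ is continuous.

It follows that $(k_\theta*\psi_\delta)(r/2)$ is uniformly bounded for $\delta\le d$, and tends to $k_\theta(r/2)$ as $\delta\to0$. It is also uniformly bounded for $\delta\ge d$, since by (1)
$$
|k_\theta*\psi_\delta|\le|\Omega|\int|\sigma|^n\,|\hat\psi(\delta\sigma)|\,d\sigma=C\delta^{-n-1}.
$$
As $|z|^{1-n}f(z)$ is integrable, dominated convergence gives $E_\varepsilon\to Kf(0)$. This proves (2).

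### Ellipsoids

For completeness we include the known argument (cf. [7, §5] and [1, §2]). If $\Omega$ is an affine image of the unit ball, then $\rho_\theta(s)=c_\theta(1-v^2)_+^{(n-1)/2}$. Here $v$ is an increasing affine function of $s$, and $(\theta,s)\in A$ exactly when $|v|<1$.

For odd $n$, $\rho_\theta$ is thus a polynomial of degree $n-1$ on $|v|<1$.

For even $n$, write $\rho_\theta=P\varphi$, where $\varphi(v)=(1-v^2)_+^{1/2}$ and $P$ is a polynomial of degree $n-2$. The classical formula $H\varphi(v)=v$ for $|v|<1$ gives
$$
H[P\varphi](v)=vP(v)-\frac1\pi\int_{-1}^1\frac{P(v)-P(t)}{v-t}\,\varphi(t)\,dt\qquad(|v|<1).
$$
This is again a polynomial of degree $n-1$.

In both cases the $n$-th derivative vanishes. So $k=0$ on $A$, and $K=0$. ∎

## 4. Two remarks

**Dirichlet data.** The same computation proves the theorem of Natterer and Haltmeier [7, 8]. Let
$$
B_Df(x)=\operatorname{div}_x\int_{\partial\Omega}\nu(y)\,T[u(y,\cdot)](|x-y|)\,dS(y).
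$$
By (6), $B_Df(0)$ is given by (7) with $\nu\cdot y$ in place of $\nu\cdot(y-z)$. Now
$$
\operatorname{div}_y\big(y\,e^{i\lambda\phi}\big)=\big(n+\lambda\partial_\lambda+i\lambda|z|^2\big)e^{i\lambda\phi},
$$
which differs from (8) only in the last sign. Steps 2 and 3 therefore give $f=B_Df+Kf$, in agreement with [7].

**The sign for even $n$.** The discrepancy with the arXiv text of [3] comes from its Proposition 2.3. There the identity
$$
v\,\partial_\nu u-u\,\partial_\nu v=2v\,\partial_\nu u-\partial_\nu(uv)
$$
is used with a plus sign before the last term. For odd $n$, this is offset by a reversed argument of $\Phi_k$ in the proof of its Proposition 4.5.

The two signs are not interchangeable, because in every even dimension $K\ne0$ for some admissible domain. To see this, take $\Omega=\{y:\sum_iy_i^{2j}<1\}$ and let the integer $j$ tend to infinity. Then $\rho_{e_1}\to2^{n-1}\mathbf 1_{(-1,1)}$ in $L^2(\mathbb R)$, so
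$$
H\rho_{e_1}\to\frac{2^{n-1}}\pi\log\frac{1+s}{1-s}\qquad\text{in }L^2(-1,1).
$$
The polynomials of degree less than $n$ form a closed subspace that does not contain this limit. So for large $j$ there is $s_0\in(-1,1)$ with $k_{e_1}(s_0)\neq0$. For small $a>0$, take $x=(s_0-a)e_1$, and let $f\ge0$ be a sufficiently narrow bump at $(s_0+a)e_1$. Then $Kf(x)\ne0$.

## Appendix. Smoothness of $k$ on $A$

Tangent hyperplanes of $\partial\Omega$ do not meet $\Omega$. Hence the ray from $c\in\Omega$ in a direction $\omega$ crosses $\partial\Omega$ exactly once, and transversally. By the implicit function theorem, the distance $\ell(c,\omega)$ to the crossing point is smooth on $\Omega\times S^{n-1}$.

Near $(\theta_0,s_0)\in A$, choose smoothly a point $c(\theta,s)\in\Omega$ on the hyperplane $y\cdot\theta=s$, and a linear isometry $Q_\theta:\mathbb R^{n-1}\to\theta^\perp$. Polar coordinates in the hyperplane give
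$$
\rho_\theta(s)=\frac1{n-1}\int_{S^{n-2}}\ell\big(c(\theta,s),Q_\theta\omega\big)^{n-1}\,dS(\omega),
$$
so $\rho$ is smooth on $A$.

For the Hilbert transform, let $\eta\in C_c^\infty(\mathbb R)$ equal $1$ near $s_0$ and have small support. For $s$ near $s_0$,
$$
H\rho_\theta(s)=H[\eta\rho_\theta](s)+\frac1\pi\int_\Omega\frac{1-\eta(y\cdot\theta)}{s-y\cdot\theta}\,dy .
$$
The first term is the Hilbert transform of a test function that depends smoothly on $\theta$. The second has a smooth integrand. Both are smooth near $(\theta_0,s_0)$. ∎
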